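\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RM}{RM}
\newcommand{\F}{\mathbf{F}_2}
\newcommand{\eps}{\varepsilon}

\title{The Covering Radius of the Reed--Muller Code $\RM(m-s,m)$
for Fixed~$s$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the covering radius of $\RM(m-4,m)$, and hence its covering
radius in $\RM(m-3,m)$, is at most $(1/4+o(1))m^2$. The previous upper
bound, due to Cohen and Litsyn, was about $m^2/2$, and the sphere-covering
lower bound is about $m^2/6$. For every fixed $s\ge4$ we improve the
Cohen--Litsyn bound for $\RM(m-s,m)$ by a factor of $s-2$, which brings it
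within a factor $(s-1)/(s-2)+o(1)$ of the lower bound. The main step is to
determine the $t$th generalized covering radius of $\RM(m-s,m)$
asymptotically when $t/\log m\to\infty$ and $t=o(m)$; in this range the
sphere-covering bound is tight. The proof uses the entropic form of the
polynomial Freiman--Ruzsa theorem.
\end{abstract}

\section{Introduction}

The Reed--Muller code $\RM(r,m)$ consists of the Boolean polynomials in $m$
variables of degree at most~$r$, viewed as words of length~$2^m$. Its
covering radius $\rho(r,m)$ is the largest distance from a Boolean function
to the code. If the function is required to lie in $\RM(r+1,m)$, we get the
covering radius of $\RM(r,m)$ in $\RM(r+1,m)$, which is at most $\rho(r,m)$.
We will study these numbers when $s=m-r$ is fixed and $m$ is large. The
cases $s\le2$ are easy, and McLoughlin~\cite{McL} showed that $\rho(m-3,m)$
is $m+1$ or $m+2$, according to the parity of~$m$. The first open case is
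$s=4$.

In that case, Schatz~\cite{Schatz} proved $\rho(2,6)=18$, and Gao, Kan, Li,
and Wang~\cite{GKLW} proved $\rho(3,7)=20$. Dougherty, Mauldin, and
Tiefenbruck~\cite{DMT} showed that the covering radius of $\RM(m-4,m)$ in
$\RM(m-3,m)$ is 26 for $m=8$ and lies between 28 and 32 for $m=9$; they also
gave explicit cosets of minimum weight at least $2m+10$ for every $m\ge8$.
Since then, Gillot and Langevin~\cite{GL} have shown that $\rho(4,8)=26$,
and Khoruzhii, Gel\ss, and Pokutta~\cite{KGP} have shown that the covering
radius of $\RM(6,10)$ in $\RM(7,10)$ is at most~32. These last results rest
on classifications of polynomials in few variables. For large~$m$, the best
bounds we know of are those of Cohen and Litsyn~\cite{CL} from 1992:
\begin{equation}\label{eq:CL}
(1-o(1))\,\frac{m^{s-2}}{(s-1)!}\;\le\;\rho(m-s,m)\;\le\;
\frac{m^{s-2}}{(s-2)!}+O(m^{s-3}).
\end{equation}
The lower bound is the sphere-covering bound, and the two sides differ by a
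factor of $s-1$. The same gap appears in the bounds of Elimelech, Wei, and
Schwartz~\cite[Sec.~III-B]{EWS} for the generalized covering radii
$R_t(m-s,m)$, which measure the cost of covering $t$ words at once.

In this paper, we prove (in Section~\ref{sec:span}) a general result on
spanning many vectors by few values of a random variable. We use it (in
Section~\ref{sec:many}) to show that
\[
R_t(m-s,m)=(1+o(1))\,\frac{t\,m^{s-2}}{(s-1)!}
\qquad\text{if $t/\log m\to\infty$ and $t=o(m)$.}
\]
From this we deduce (in Section~\ref{sec:one}) our main result,
Theorem~\ref{thm:main}: for every fixed $s\ge4$,
\[
\rho(m-s,m)\le\Bigl(\frac{s-1}{s-2}+o(1)\Bigr)\frac{m^{s-2}}{(s-1)!}.
\]
In particular, the covering radius of $\RM(m-4,m)$ in $\RM(m-3,m)$ lies
between $(1/6-o(1))m^2$ and $(1/4+o(1))m^2$. We do not know whether the
factor $(s-1)/(s-2)$ can be removed; see Section~\ref{sec:conclusion}.

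The one deep result we use is the polynomial Freiman--Ruzsa theorem of
Gowers, Green, Manners, and Tao~\cite{GGMT}. The idea of combining it with
the symmetries of Reed--Muller codes is due to Abbe, Sandon, Shashkov, and
Viazovska~\cite{ASSV}, who used it to study decoding at constant rate.

\section{Preliminaries}

Throughout, $s$ is fixed, implied constants depend only on~$s$, and
logarithms are to base~2. The \emph{support} of a Boolean function is the
set where it equals~1, and its \emph{weight} is the size of that set. The
\emph{joint weight} of several functions is the size of the union of their
supports.

The $t$th \emph{generalized covering radius} $R_t(r,m)$, introduced
in~\cite{EFS}, is the least $N$ such that any $t$ cosets of $\RM(r,m)$ have
representatives of joint weight at most~$N$. Thus $R_1=\rho$ and
$R_t\le t\rho$.

For $I\subseteq\{1,\dots,m\}$, write $y^I=\prod_{i\in I}y_i$, and call
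\[
\mu_I(f)=\sum_{y\in\F^m}f(y)\,y^I\in\F
\]
a \emph{moment} of $f$ of degree~$|I|$. The dual of $\RM(m-s,m)$ is
$\RM(s-1,m)$~\cite[Ch.~13]{MS}, so the cosets of $\RM(m-s,m)$ correspond
bijectively to the ways of prescribing all moments of degree at most $s-1$.
Any such prescription is therefore realized by a function of weight at most
$\rho(m-s,m)$. From~\eqref{eq:CL} and $\rho(m-2,m)=2$ we will need only that
\begin{equation}\label{eq:crude}
\rho(m-s,m)=O(m^{s-2})\qquad(s\ge2).
\end{equation}

A $t$-tuple of functions of joint weight at most $N$ can be specified by a
list of $N$ points of $\F^m$, each with a value in~$\F^t$. Comparing with
the number of $t$-tuples of cosets gives the sphere-covering bound in the
form
\begin{equation}\label{eq:sphere}
R_t(m-s,m)\ge\frac{t}{m+t}\binom{m}{s-1}.
\end{equation}
This count uses only the $2^{\binom{m}{s-1}}$ cosets contained in
$\RM(m-s+1,m)$, so for $t=1$ it also bounds the covering radius of
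$\RM(m-s,m)$ in $\RM(m-s+1,m)$.

We write $H$ for Shannon entropy and $I(\,\cdot\,;\,\cdot\,)$ for mutual
information. Let $G$ be a finite-dimensional vector space over~$\F$. If
$X,Y,U$ are independent $G$-valued random variables, then
$H(X+Y)\ge H(X)$, and
\begin{equation}\label{eq:KV}
H(X+Y+U)-H(X+Y)\le H(X+U)-H(X);
\end{equation}
the latter is the data-processing inequality $I(U;X+Y+U)\le I(U;X+U)$. The
\emph{Ruzsa distance} between $G$-valued random variables is
\[
d[X;Y]=H(X'+Y')-\tfrac12H(X)-\tfrac12H(Y),
\]
where $X'$ and $Y'$ are independent copies of $X$ and~$Y$. We will use two
results about it. The first is the entropic polynomial Freiman--Ruzsa
theorem, in the case of two equal distributions.

\begin{theorem}[{\cite[Theorem~1.8]{GGMT}}]\label{thm:pfr}
For every $G$-valued random variable $X$ there is a subspace $K$ of $G$ such
that $2\,d[X;U]\le11\,d[X;X]$, where $U$ is uniform on~$K$.
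\end{theorem}

The second is the entropic Balog--Szemer\'edi--Gowers lemma.

\begin{lemma}[{\cite[Lemma~A.2]{GGMT}}]\label{lem:bsg}
Let $A$ and $B$ be jointly distributed $G$-valued random variables, and let
$A_c$ denote $A$ conditioned on $A+B=c$. Then
\[
\sum_c\Pr(A+B=c)\,d[A_c;A_c]\le3I(A;B)+2H(A+B)-H(A)-H(B).
\]
\end{lemma}

(In~\cite{GGMT} the left side has $d[A_c;B_c]$, with $B_c$ defined in the
same way. Over $\F$ this is the same number, since $B_c$ is a translate
of~$A_c$.)

\section{Spanning many vectors at once}\label{sec:span}

In this section $G$ is any vector space over $\F$ of finite dimension
$D\ge1$, and $\eta$ is a $G$-valued random variable. We want to find few
values of $\eta$ whose span contains $t$ given vectors. The given vectors
carry $tD$ bits, so we aim for about $tD/H(\eta)$ values. For this, the
entropy of $\eta$ must not be concentrated in a subspace.

\begin{definition}
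Let $0<\lambda\le1$. We say that $\eta$ is \emph{$\lambda$-diffuse} if
\[
H(\eta\bmod K)\ge\lambda\,(D-\dim K)
\]
for every subspace $K$ of~$G$.
\end{definition}

Enough symmetry gives this property with the best possible~$\lambda$. The
argument is the usual one for the uniqueness of a maximal destabilizing
subobject, as in~\cite{HN}.

\begin{lemma}\label{lem:diffuse}
Suppose that a group acts linearly and irreducibly on $G$ and preserves the
distribution of~$\eta$, and that $H(\eta)>0$. Then $\eta$ is
$\lambda$-diffuse with $\lambda=H(\eta)/D$.
\end{lemma}

\begin{proof}
Put $\psi(K)=H(\eta\bmod K)-\lambda(D-\dim K)$. For subspaces $K$ and~$K'$,
each of $\eta\bmod K$ and $\eta\bmod K'$ determines $\eta\bmod(K+K')$, and
together they determine $\eta\bmod(K\cap K')$. By the submodularity of
entropy and the dimension formula,
\[
\psi(K+K')+\psi(K\cap K')\le\psi(K)+\psi(K').
\]
So the sum of two subspaces minimizing $\psi$ also minimizes~$\psi$. The sum
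of all the minimizers is then a minimizer that is invariant under the group,
and so it is $0$ or~$G$. Since $\psi(0)=\psi(G)=0$, the minimum is~0.
\end{proof}

Adding a $\lambda$-diffuse variable to a uniform variable on a subspace
supplies at least a fraction $\lambda$ of the missing entropy.
Theorem~\ref{thm:pfr} extends this to other variables, with an error term.

\begin{lemma}\label{lem:gain}
If $\eta$ is $\lambda$-diffuse and $X$ is independent of~$\eta$, then
\[
H(X+\eta)-H(X)\ge\lambda\,(D-H(X))-11\,d[X;X].
\]
\end{lemma}

\begin{proof}
Take $K$ and $U$ from Theorem~\ref{thm:pfr}, with $U$ independent of
$(X,\eta)$. The numbers $\alpha=H(X+U)-H(X)$ and $\beta=H(X+U)-\dim K$ are
nonnegative, and $\alpha+\beta=2\,d[X;U]\le11\,d[X;X]$. Also
$\dim K\ge H(X)-\beta$. By~\eqref{eq:KV},
\begin{align*}
H(X+\eta)+\alpha&\ge H(X+\eta+U)\ge H(\eta+U)\\
&=\dim K+H(\eta\bmod K)\\
&\ge\lambda D+(1-\lambda)\dim K\\
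&\ge\lambda D+(1-\lambda)H(X)-\beta,
\end{align*}
and the result follows.
\end{proof}

We now take $b$ random linear combinations of independent copies of~$\eta$.
Their symmetry under $GL(b,2)$ will control the error term in
Lemma~\ref{lem:gain}. The outcome is roughly what one would get if each copy
were uniform on $G$ with probability $\lambda$ and zero otherwise, a
comparison in the spirit of Samorodnitsky's inequality~\cite{Sam}.

\begin{theorem}\label{thm:most}
Let $\eta$ be $\lambda$-diffuse, let $0<\eps\le1/4$, and put
$p=\eps\lambda/34$. Let $b$ and $n$ be positive integers with
$n\ge(1+4\eps)b/\lambda$. Let $\mathcal A\subseteq G^b$ be the set of
$b$-tuples for which there are $n$ values of $\eta$ whose span contains
every entry of the tuple. Then
\[
|\mathcal A|/|G|^b\ge1-Dp^{-2}\exp(-\eps pb).
\]
\end{theorem}

\begin{proof}
For the moment let $b\ge1$ and $n\ge0$ be arbitrary. Let
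$\eta_1,\dots,\eta_n$ be independent copies of~$\eta$, and let $M$ be an
independent, uniformly random $b\times n$ matrix over~$\F$. Define
$S=(S_1,\dots,S_b)$ by $S_j=\sum_aM_{ja}\eta_a$, and put
\begin{align*}
\Delta_n(b)&=bD-H(S\mid M),\\
\delta_n(b)&=\Delta_n(b)-\Delta_n(b-1)=D-H(S_b\mid S_1,\dots,S_{b-1},M),\\
\iota_n(b)&=\delta_n(b)-\delta_n(b-1),
\end{align*}
with $\Delta_n(0)=\delta_n(0)=0$. For a fixed $P\in GL(b,2)$, the pair
$(PM,PS)$ has the same distribution as $(M,S)$, and conditioning on $PM$ is
the same as conditioning on~$M$. So entropies conditioned on $M$ do not
change when $S$ is replaced by~$PS$.

We first show that $\iota_n(b)\ge0$ and that, for a further independent copy
$\eta'$ of~$\eta$,
\begin{equation}\label{eq:step}
\begin{split}
&H(S_b+\eta'\mid S_1,\dots,S_{b-1},M)-H(S_b\mid S_1,\dots,S_{b-1},M)\\
&\qquad\ge\lambda\,\delta_n(b)-33\,\iota_n(b).
\end{split}
\end{equation}
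If $b=1$, then $\iota_n(1)=\delta_n(1)\ge0$, so the right side is at most~0
and there is nothing to prove. If $b\ge2$, put
\[
W=(S_1,\dots,S_{b-2},M),\qquad A=S_b,\qquad B=S_{b-1}+S_b.
\]
By the symmetry just noted, each of $A$, $B$, and $A+B=S_{b-1}$ has
conditional entropy $D-\delta_n(b-1)$ given~$W$. Also
$H(A,B\mid W)=2D-\delta_n(b-1)-\delta_n(b)$. Hence
$\iota_n(b)=I(A;B\mid W)\ge0$. Apply Lemma~\ref{lem:bsg} for each value
of~$W$ and average. We find that the average of $d[X;X]$ is at most
$3\iota_n(b)$, where $X$ runs over the conditional distributions of $S_b$
given $(S_1,\dots,S_{b-1},M)$. Averaging Lemma~\ref{lem:gain} over these
distributions gives~\eqref{eq:step}.

Next, we pass from $n$ to $n+1$. This appends a uniformly random column $z$
to~$M$ and adds $z_j\eta'$ to each~$S_j$. If $z=0$, the conditional entropy
of $S$ does not change. If $z\ne0$, we can apply an element of $GL(b,2)$
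taking $z$ to $(0,\dots,0,1)$, so the conditional entropy grows by the left
side of~\eqref{eq:step}. Therefore
\begin{equation}\label{eq:rec}
\Delta_n(b)-\Delta_{n+1}(b)\ge
\lambda\,\delta_n(b)-2^{-b}\delta_n(b)-33\,\iota_n(b).
\end{equation}

To solve this recurrence, put $x=1-p$ and
$\Phi_n=\sum_{b\ge1}x^b\Delta_n(b)$. The series converges because
$0\le\Delta_n(b)\le bD$, and $\Phi_0=Dx/p^2$. Taking differences gives
\[
\sum_{b\ge1}x^b\delta_n(b)=p\,\Phi_n,\qquad
\sum_{b\ge1}x^b\iota_n(b)=p^2\Phi_n.
\]
Since $\delta_n(b)=\sum_{j\le b}\iota_n(j)$ and $\iota_n(j)\ge0$, we also
have
\[
\sum_{b\ge1}x^b2^{-b}\delta_n(b)
=\sum_{j\ge1}\iota_n(j)\sum_{b\ge j}(x/2)^b
\le\sum_{j\ge1}x^j\iota_n(j)=p^2\Phi_n.
\]
Multiplying~\eqref{eq:rec} by $x^b$ and summing, we get
\[
\Phi_{n+1}\le(1-\lambda p+34p^2)\,\Phi_n
=\bigl(1-(1-\eps)\lambda p\bigr)\Phi_n.
\]

Now let $b$ and $n$ be as in the statement. We have
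$x^{-b}\le\exp(pb/(1-p))\le\exp((1+\eps)pb)$, and
$(1-\eps)(1+4\eps)\ge1+2\eps$. Hence
\[
\Delta_n(b)\le x^{-b}\Phi_n
\le Dp^{-2}\exp\bigl((1+\eps)pb-(1-\eps)\lambda pn\bigr)
\le Dp^{-2}\exp(-\eps pb).
\]
Finally, $S$ always lies in~$\mathcal A$, so
$\log|\mathcal A|\ge H(S\mid M)=bD-\Delta_n(b)$. The theorem follows from
$2^{-\Delta}\ge1-\Delta$ for $\Delta\ge0$.
\end{proof}

Theorem~\ref{thm:most} concerns most tuples, but a covering radius concerns
all of them. Writing an arbitrary tuple as a sum of two typical ones would
cost a factor of~2, as in Blekherman and Teitler's bound on maximum
rank~\cite{BT}. We avoid this loss by letting many tuples share one summand.

\begin{corollary}\label{cor:all}
In the setting of Theorem~\ref{thm:most}, suppose that $q$ is a positive
integer with $(q+1)Dp^{-2}\exp(-\eps pb)<1$. Then any $qb$ vectors of $G$
lie in the span of some $(q+1)n$ values of~$\eta$.
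\end{corollary}

\begin{proof}
Arrange the vectors as $T_1,\dots,T_q\in G^b$, and choose $Q\in G^b$
uniformly at random. Each of $Q,T_1+Q,\dots,T_q+Q$ is uniform, so for some
$Q$ all of them lie in~$\mathcal A$. Take $n$ values of $\eta$ for each of
these $q+1$ tuples. Their combined span contains the entries of every
$T_i=(T_i+Q)+Q$.
\end{proof}

\section{Generalized covering radii}\label{sec:many}

Fix $s\ge3$. We will apply Corollary~\ref{cor:all} to
\[
G=\RM(m-s+1,m)/\RM(m-s,m),\qquad D=\binom{m}{s-1}.
\]
The group $GL(m,2)$ acts on $G$ by $f\mapsto f\circ g$, and this action
preserves the minimum weight of a coset. The next fact is well known; we
include the short proof.

\begin{lemma}\label{lem:irred}
For $0<r<m$, the action of $GL(m,2)$ on the quotient
$\RM(r,m)/\RM(r-1,m)$ is irreducible.
\end{lemma}

\begin{proof}
The monomials of degree $r$ form a basis of the quotient. For $i\ne j$, let
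$E_{ij}$ be the identity plus the map induced by substituting $y_i+y_j$
for~$y_i$. If a basis monomial contains $y_i$ but not~$y_j$, then $E_{ij}$
replaces $y_i$ by $y_j$ in it; all other basis monomials go to~0. So
$E_{ji}E_{ij}$ is the projection onto the monomials containing $y_i$ but
not~$y_j$. For $|I|=r$, the product of these projections over $i\in I$ and
$j\notin I$ is the projection onto~$y^I$. A nonzero invariant subspace
therefore contains a basis monomial, and by permuting the variables it
contains all of them.
\end{proof}

We next construct a random coset of low weight that carries nearly $m$ bits
of entropy for each point of its support.

\begin{lemma}\label{lem:eta}
There is a constant $c=c(s)\in(0,1/4]$ with the following property. If $m$
is large and $m^{-1/(s-1)}\le\eps\le c$, then there are an integer $L$ and a
$G$-valued random variable $\eta$ such that:
\begin{enumerate}
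\item every value of $\eta$ has a representative of weight at most~$L$;
\item $\eta$ is $\lambda$-diffuse, where $\lambda\ge c\,\eps^{s-2}$ and
$L/\lambda\le(1+O(\eps))D/m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $k=\lceil\eps m\rceil$ and $\ell=\sum_{i\le s-2}\binom ki$. Then
$\ell=\Theta((\eps m)^{s-2})$, so the lower bound on $\eps$ gives
\begin{equation}\label{eq:small}
m^{s-3}=O(\eps\ell).
\end{equation}
For each of the $\ell$ vectors $u\in\F^k$ having at most $s-2$ ones, choose
$w_u\in\F^{m-k}$ uniformly and independently. Let $f_0$ be the function
whose support consists of the $\ell$ points $(u,w_u)$.

For $I\subseteq\{1,\dots,k\}$ with $|I|\le s-2$ and for $1\le j\le m-k$,
\[
\mu_{I\cup\{k+j\}}(f_0)=\sum_{u:\ u^I=1}(w_u)_j.
\]
These moments have degree at most $s-1$, and they determine all the $w_u$ by
descending induction on~$|I|$. So the coset $f_0+\RM(m-s,m)$ has entropy
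$\ell(m-k)$.

Fix a minimum-weight representative for each coset of $\RM(m-s+1,m)$, and
let $f_1$ be the one in the coset of~$f_0$. Then $f_0+f_1$ lies in
$\RM(m-s+1,m)$; let $\eta_0$ be its class in~$G$. By~\eqref{eq:crude}
and~\eqref{eq:small}, the weight of $f_0+f_1$ is at most
\[
L=\ell+\rho(m-s+1,m)=(1+O(\eps))\,\ell.
\]
The pair $(\eta_0,f_1)$ determines $f_0+\RM(m-s,m)$, and
$H(f_1)\le\sum_{i\le s-2}\binom mi$. Using~\eqref{eq:small} again,
\[
H(\eta_0)\ge\ell(m-k)-O(m^{s-2})=(1-O(\eps))\,\ell m.
\]

Finally, let $\eta=\eta_0\circ g$, where $g$ is uniform in $GL(m,2)$ and
independent of~$\eta_0$. Then the first assertion holds, the distribution of
$\eta$ is invariant, and $H(\eta)\ge H(\eta\mid g)=H(\eta_0)$. By
Lemmas~\ref{lem:diffuse} and~\ref{lem:irred}, $\eta$ is $\lambda$-diffuse
with $\lambda=H(\eta)/D\ge(1-O(\eps))\ell m/D$. Both estimates in the second
assertion follow if $c$ is small enough.
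\end{proof}

\begin{theorem}\label{thm:general}
Fix $s\ge3$. For $m\ge s$ and $1\le t\le m$,
\[
R_t(m-s,m)\le\frac{t\,m^{s-2}}{(s-1)!}
\left(1+O\Bigl(\Bigl(\frac{\log m}{t}\Bigr)^{1/(s+1)}\Bigr)\right).
\]
\end{theorem}

\begin{proof}
Put $\eps=(\log m/t)^{1/(s+1)}$, so that $\eps\ge m^{-1/(s+1)}$. If $m$ is
bounded, or if $\eps$ exceeds the constant $c$ of Lemma~\ref{lem:eta}, the
result follows from $R_t\le t\rho$ and~\eqref{eq:crude}. Otherwise, take
$\eta$, $L$, and $\lambda$ from that lemma, and put
\[
p=\frac{\eps\lambda}{34},\qquad
b=\lceil C\eps^{-s}\log m\rceil,\qquad
q=\Bigl\lceil\frac tb\Bigr\rceil,\qquad
n=\Bigl\lceil\frac{(1+4\eps)b}{\lambda}\Bigr\rceil,
\]
where $C=C(s)\ge1$ is a constant. Since $p\ge c\,\eps^{s-1}/34$, we have
$(q+1)Dp^{-2}\le m^{O(1)}$ and $\eps pb\ge(cC/34)\log m$. So the hypothesis
of Corollary~\ref{cor:all} holds when $C$ is large enough.

It follows that any $t$ elements of $G$ lie in the span of $(q+1)n$ values
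of~$\eta$. Choose a representative of weight at most $L$ for each of these
values and form the corresponding sums. This gives representatives of the
$t$ elements with joint weight at most $(q+1)nL$.

We now estimate this number. From $\eps^{-s}\log m=\eps t$ we get
$b=O(\eps t)$, so $(q+1)b\le t+2b=(1+O(\eps))t$. From $b/\lambda\ge1/\eps$
we get $n\le(1+5\eps)b/\lambda$. Hence
\[
(q+1)nL\le(1+O(\eps))\,\frac{tL}{\lambda}
\le(1+O(\eps))\,\frac{tD}{m}
\le(1+O(\eps))\,\frac{t\,m^{s-2}}{(s-1)!}.
\]

This handles cosets contained in $\RM(m-s+1,m)$. An arbitrary coset can be
moved into that code by adding a function of weight $O(m^{s-3})$,
by~\eqref{eq:crude}. Doing so for each of the $t$ cosets adds $O(tm^{s-3})$
to the joint weight, which is within the error term.
\end{proof}

Comparing with~\eqref{eq:sphere} gives the asymptotic formula.

\begin{corollary}\label{cor:sharp}
Fix $s\ge3$. If $m\to\infty$, $t/\log m\to\infty$, and $t=o(m)$, then
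\[
R_t(m-s,m)=(1+o(1))\,\frac{t\,m^{s-2}}{(s-1)!}.
\]
\end{corollary}

\section{The covering radius}\label{sec:one}

The upper bound in~\eqref{eq:CL} comes from the recursion
$\rho(r,m)\le\rho(r-1,m-1)+\rho(r,m-1)$, which treats one variable at a
time. Treating $t$ variables this way costs about $t\,\rho(m-s+1,m)$. We now
show that treating them together costs only about $R_t(m-s+1,m)$.

\begin{proposition}\label{prop:block}
Fix $s\ge4$. For $s\le t\le m$,
\[
\rho(m+t-s,m+t)\le\rho(m-s,m)+R_t(m-s+1,m)+O(t^2m^{s-4}).
\]
\end{proposition}

\begin{proof}
Write points of $\F^{t+m}$ as $(z,y)$ with $z\in\F^t$ and $y\in\F^m$, and
write the moments of a function $f$ as
\[
\mu_{J,I}(f)=\sum_{z,y}f(z,y)\,z^Jy^I.
\]
Suppose that values are prescribed for all $\mu_{J,I}$ with
$|J|+|I|\le s-1$. We build a function with these moments in four steps. No
step changes a moment that was set in an earlier one.

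\emph{Step 1: $|J|=1$.} By the definition of $R_t(m-s+1,m)$, there are
functions $g_1,\dots,g_t$ on $\F^m$ such that $\mu_I(g_j)$ is the value
prescribed for $\mu_{\{j\},I}$ whenever $|I|\le s-2$, and such that the
union $\Sigma$ of their supports has size at most $R_t(m-s+1,m)$. Start with
the function $f$ whose support is
\[
\bigl\{\bigl((g_1(y),\dots,g_t(y)),\,y\bigr):y\in\Sigma\bigr\}.
\]
It has weight $|\Sigma|$, and
$\mu_{\{j\},I}(f)=\sum_{y\in\Sigma}g_j(y)y^I=\mu_I(g_j)$.

\emph{Step 2: $2\le|J|\le s-2$.} Let $\chi_J(z)$ be 1 if $z$ vanishes
outside $J$ and 0 otherwise. The sum $\sum_z\chi_J(z)z^{J'}$ is 1 if $J'=J$
and 0 otherwise. So adding $\chi_J(z)g(y)$ to $f$ adds $\mu_I(g)$ to
$\mu_{J,I}(f)$ and leaves $\mu_{J',I}(f)$ unchanged for $J'\ne J$. For each
$J$ we need to prescribe the moments of $g$ up to degree $s-1-|J|$, which
by~\eqref{eq:crude} can be done with weight $O(m^{s-2-|J|})$. The total
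weight added is
\[
\sum_{j=2}^{s-2}\binom tj2^j\,O(m^{s-2-j})=O(t^2m^{s-4}).
\]

\emph{Step 3: $|J|=s-1$.} Here $I=\emptyset$. A function supported on $y=0$
has $\mu_{J,I}=0$ for all $I\ne\emptyset$. Add one whose moments
$\mu_{J,\emptyset}$ vanish for $|J|\le s-2$ and give the needed corrections
for $|J|=s-1$. It can be chosen with weight at most
$\rho(t-s,t)=O(t^{s-2})=O(t^2m^{s-4})$.

\emph{Step 4: $J=\emptyset$.} A function supported on $z=0$ has
$\mu_{J,I}=0$ for all $J\ne\emptyset$. Adding one of weight at most
$\rho(m-s,m)$ corrects all the remaining moments.
\end{proof}

\begin{theorem}\label{thm:main}
For every fixed $s\ge4$,
\[
\rho(m-s,m)\le\frac{m^{s-2}}{(s-2)\,(s-2)!}
\left(1+O\Bigl(\Bigl(\frac{\log m}{m}\Bigr)^{1/(s+1)}\Bigr)\right).
\]
\end{theorem}

\begin{proof}
We may assume that $m$ is large. Put $\theta=(\log m/m)^{1/(s+1)}$ and
$t=\lceil\theta m\rceil$. Write $m=m_0+ht$ with $t\le m_0<2t$, and let
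$m_i=m_0+it$. We have $(\log m_i/t)^{1/s}\le\theta$ for $0\le i\le h$, so
Theorem~\ref{thm:general}, with $s-1$ in place of~$s$, gives
\[
R_t(m_i-s+1,m_i)\le\frac{t\,m_i^{s-3}}{(s-2)!}+O(\theta tm^{s-3}).
\]
The error term in Proposition~\ref{prop:block} is also
$O(\theta tm^{s-3})$. Applying that proposition $h\le m/t$ times, we get
\[
\rho(m-s,m)\le\rho(m_0-s,m_0)
+\frac1{(s-2)!}\sum_{i=0}^{h-1}t\,m_i^{s-3}+O(\theta m^{s-2}).
\]
The first term on the right is $O(t^{s-2})=O(\theta m^{s-2})$
by~\eqref{eq:crude}. The sum is at most
$\int_0^mx^{s-3}\,dx=m^{s-2}/(s-2)$, and the theorem follows.
\end{proof}

Taking $s=4$ and using~\eqref{eq:sphere} for the lower bound gives:

\begin{corollary}\label{cor:four}
The covering radius of $\RM(m-4,m)$ and the covering radius of $\RM(m-4,m)$
in $\RM(m-3,m)$ both lie between
\[
\frac{m^2}{6}-O(m)\qquad\text{and}\qquad
\frac{m^2}{4}+O\bigl(m^{9/5}(\log m)^{1/5}\bigr).
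\]
\end{corollary}

This has a consequence for quantum circuits. Amy and
Mosca~\cite[Sec.~4.1]{AM} showed that an $m$-qubit circuit of CNOT and $T$
gates can always be rewritten with at most $\rho(m-4,m)$ $T$~gates, where
$T^2$ is a Clifford gate and is not counted. So $(1/4+o(1))m^2$ such gates
always suffice. The bound obtained in~\cite{AM} from~\eqref{eq:CL}, and the
one achieved in polynomial time by Vandaele~\cite{Van}, are both about
$m^2/2$.

\section{Conclusion and open questions}\label{sec:conclusion}

We have reduced the ratio between the upper and lower bounds on
$\rho(m-s,m)$ from $s-1$ to $(s-1)/(s-2)$ for every fixed $s\ge4$, and we
have closed the gap for $R_t(m-s,m)$ when $t/\log m\to\infty$ and $t=o(m)$.
The results are asymptotic, and they do not improve the known bounds for
small $m$ such as 9 or~10.

Is $\rho(m-s,m)$ asymptotic to $m^{s-2}/(s-1)!$ for every $s\ge4$? In
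particular, is the right constant in Corollary~\ref{cor:four} equal to
$1/6$? We have not been able to decide this. Our loss occurs entirely in
Section~\ref{sec:one}: a point chosen when only $m_i$ variables remain is
zero in the variables already treated, so it carries about $m_i$ bits rather
than~$m$. For $s=3$ the sphere-covering bound really is off by the factor
$(s-1)/(s-2)=2$~\cite{McL}. On the other hand, Buczy\'nski and
Micha{\l}ek~\cite{BM} have recently shown that the maximum rank of an
$n\times n\times n$ tensor matches the parameter count asymptotically, over
the reals and over algebraically closed fields. The case $s=4$ is a
symmetric analogue of that problem over~$\F$.

Does Corollary~\ref{cor:sharp} hold when $t$ tends to infinity arbitrarily
slowly? The factor $\log m$ is needed in our proof to overcome the factor
$D$ in Theorem~\ref{thm:most}.

Can a coset representative of the weight promised by
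Theorem~\ref{thm:main} be found in time polynomial in~$m$, given its
moments? Our proof shows only that one exists.

\end{document}
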